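\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}

\begin{document}

\title[Multipliers and the parallelogram law]{Duality, multipliers,
and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Blecher and Magajna
that left multipliers of dual operator spaces are weak$^*$ continuous.
It rests on the parallelogram law and on the weak$^*$ lower
semicontinuity of the norm of a column. No injective envelope, second
dual, or extension theorem for completely bounded maps is needed.
The proof also shows that the predual need only be compatible with the
column norms, rather than with all matrix norms.
\end{abstract}

\maketitle

\section{Introduction}

A space of operators may have a predual which bears no visible relation
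to the algebra in which the space sits. It is then far from clear that
multiplication by elements of that algebra respects the weak$^*$
topology. Blecher and Magajna showed that it does, provided that the
predual is one in the sense of operator spaces. The purpose of this
note is to derive their theorem directly from the definitions.

Let $X$ be an operator space. A linear map $T : X \to X$ is called a
{\em left multiplier} if $X$ can be embedded completely isometrically
in a $C^*$-algebra $A$ in such a way that, for some $a \in A$, we have
$Tx = ax$ for all $x \in X$. The main result of \cite{BM}, Theorem 4.1
there, asserts that if $X$ is a dual operator space then all such maps
are weak$^*$ continuous. This had been proved earlier for
multiplications on unital operator algebras by Blecher \cite{B}, and
for adjointable multipliers by Blecher, Effros and Zarikian
\cite[Theorem 5.5]{BEZ}. It fails if $X$ is only assumed to have a
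Banach space predual \cite{BM2}.

The only proof of the general result known to us is that of \cite{BM}
(see also \cite[Section 4.7]{BLM}). There the injective envelope $Z$ of
$X$ is realized as a corner of a $C^*$-algebra, and $T$ is represented
by an element of another corner. The canonical projection
$X^{**} \to X$ is extended by injectivity to a map $Z^{**} \to Z$, which
is a projection by rigidity. Finally, a module version of Tomiyama's
theorem, proved by passing to a $W^*$-algebra, shows that this
projection is a module map.

We work instead in whichever $C^*$-algebra $A$ is given. Section 2
contains two lemmas, each a few lines long. In Section 3 we prove the
theorem, by showing that a certain finite constant $M$ satisfies
$M \leq (1-t)^2 M + 2t^2$ for $0 < t < 1$, and hence vanishes. We then
record some consequences.

Several ingredients have precedents. Playing a term of first order in
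$t$ against one of second order is the device familiar from proofs of
Tomiyama's theorem \cite{T}; it is used in \cite{EOR} and in
\cite[Lemma 3.1]{BM}. That left multipliers are governed by norms of
columns is a theme of \cite{BEZ}. Lemma \ref{lsc} is a case of the easy
half of Le Merdy's description of dual operator spaces \cite{LM}, and
Lemma \ref{cancel} is a variant of R{\aa}dstr\"om's cancellation law
for convex sets \cite{R}. What we believe to be new is the constant $M$
and the substitution which estimates it.

We now fix notation. We write $w^*$ for weak$^*$, and numbered results
of \cite{BM} refer to the preprint of July 2004. For an element $b$ of
a $C^*$-algebra we put $|b|^2 = b^* b$, so that the parallelogram law
reads
\begin{equation} \label{par}
|b + c|^2 + |b - c|^2 \; = \; 2 |b|^2 + 2 |c|^2 .
\end{equation}
Apart from the basic order properties of $C^*$-algebras, the proof uses
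two textbook facts. One is Alaoglu's theorem. The other is the
consequence of the Krein--Smulian theorem that a bounded linear map
between dual Banach spaces is $w^*$-continuous if it takes $w^*$-null
nets in the unit ball to $w^*$-null nets.

\section{Dual operator spaces, and a cancellation lemma}

A {\em dual operator space} is the dual $X = Y^*$ of an operator space
$Y$, with the matrix norms
\begin{equation} \label{dual}
\Vert [x_{jk}] \Vert \; = \; \sup \bigl\{ \,
\Vert [ \langle x_{jk} , f_{pq} \rangle ] \Vert \; : \;
m \in {\mathbb N}, \ [f_{pq}] \in {\rm Ball}(M_m(Y)) \, \bigr\}
\end{equation}
(see e.g.\ \cite[Section 1.4]{BLM}). The following is all that we shall
need from this definition.

\begin{lemma} \label{lsc}
Let $X$ be a dual operator space, embedded completely isometrically in
a $C^*$-algebra. For each $n$, the function
\begin{equation} \label{col}
(z_1, \ldots, z_n) \; \longmapsto \;
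\Vert \, |z_1|^2 + \cdots + |z_n|^2 \, \Vert
\end{equation}
is lower semicontinuous on $X^n$ for the product of the
$w^*$-topologies.
\end{lemma}

\begin{proof}
By the $C^*$-identity, (\ref{col}) is the square of the norm of the
column with entries $z_1, \ldots, z_n$. By (\ref{dual}), this norm is a
supremum of $w^*$-continuous functions.
\end{proof}

\begin{lemma} \label{cancel}
Let $P$ be a convex cone in a normed space, let $b, c, d \in P$, and
let $m \in {\mathbb R}$. If
$\Vert h + c + b \Vert \leq \Vert h + c + d \Vert + m$ for all
$h \in P$, then $\Vert h + b \Vert \leq \Vert h + d \Vert + m$ for all
$h \in P$.
\end{lemma}

\begin{proof}
Fix $h \in P$ and $n \geq 1$, and put $h_n = h + c/n$. The hypothesis,
applied to $nh + (n-1)b \in P$, gives
$$
n \Vert h_n + b \Vert \; \leq \;
\Vert (n-1)(h_n + b) + (h_n + d) \Vert + m .
$$
By the triangle inequality,
$\Vert h_n + b \Vert \leq \Vert h_n + d \Vert + m$. Now let
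$n \to \infty$.
\end{proof}

\section{Multipliers and weak$^*$ continuity}

\begin{theorem} \label{main} {\rm (Blecher--Magajna)}
If $X$ is a dual operator space and $T$ is a left multiplier of $X$,
then $T$ is $w^*$-continuous.
\end{theorem}

\begin{proof}
Regard $X$ as a subspace of a $C^*$-algebra $A$, with $Tx = ax$ for
some $a \in A$. After scaling $T$ we may assume that
$\Vert a \Vert^2 \leq 1/2$, so that $2|Tx|^2 \leq |x|^2$ for all
$x \in X$. Let $(x_i)$ be a net in ${\rm Ball}(X)$ with $x_i \to 0$ and
$Tx_i \to y \in X$ in the $w^*$-topology. By the theorems of Alaoglu
and Krein--Smulian, it is enough to show that $y = 0$.

Let $P \subset A$ be the convex cone of finite sums of elements
$|z|^2$ with $z \in X$, and set
$$
M \; = \; \sup_{h \in P, \; x \in X} \,
\Bigl( \, \Vert h + |y + Tx|^2 \Vert - \Vert h + |x|^2 \Vert \, \Bigr) .
$$
Taking $h = x = 0$ shows that $M \geq \Vert y \Vert^2$. Also $M$ is
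finite, since $|y + Tx|^2 \leq 2|y|^2 + |x|^2$ by (\ref{par}).

Fix $0 < t < 1$. Replacing $h$ by $h/(1-t)^2$ and $x$ by $x/(1-t)$ in
the definition of $M$, we have
$$
\Vert h + |(1-t) y + Tx|^2 \Vert \; \leq \;
\Vert h + |x|^2 \Vert + (1-t)^2 M , \qquad h \in P, \ x \in X .
$$
In this inequality, substitute $x + t x_i$ for $x$, and
$h + |x - t x_i|^2$ for $h$. By (\ref{par}) the cross terms on the
right side disappear, and we obtain
$$
\Vert h + |x - t x_i|^2 + |(1-t) y + Tx + t \, Tx_i|^2 \Vert
\; \leq \; \Vert h + 2|x|^2 \Vert + m ,
$$
where $m = 2t^2 + (1-t)^2 M$. In the $w^*$-topology, $x - t x_i \to x$
and $(1-t) y + Tx + t \, Tx_i \to y + Tx$. Since $h$ is a fixed finite
sum of terms $|z|^2$, Lemma \ref{lsc} yields
$$
\Vert h + |x|^2 + |y + Tx|^2 \Vert \; \leq \;
\Vert h + |x|^2 + |x|^2 \Vert + m , \qquad h \in P, \ x \in X .
$$
By Lemma \ref{cancel} we may cancel one $|x|^2$ from each side. The
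resulting inequality says that $M \leq m$, that is,
$(2 - t) M \leq 2t$. Letting $t \to 0$, we conclude that
$\Vert y \Vert^2 \leq M \leq 0$.
\end{proof}

The operator space predual entered only through Lemma \ref{lsc}. Thus
the same argument proves more:

\begin{corollary} \label{columns}
Let $X$ be a subspace of a $C^*$-algebra $A$ which has a Banach space
predual. Suppose that for each $n$ the function {\rm (\ref{col})} is
lower semicontinuous for the associated $w^*$-topology. If $a \in A$
and $aX \subset X$, then $x \mapsto ax$ is $w^*$-continuous on $X$.
\end{corollary}

{\bf Remark.} Such a space need not be a dual operator space, as a
variation on \cite[Proposition 2.1]{BM} shows. Let
$\pi : B(\ell_2) \to B(K)$ be a unital $*$-representation which
annihilates the compact operators, and let $\xi \in K$ be a unit
vector. Give $K$ its row operator space structure $K^r$, and give
$X = B(\ell_2)$ the matrix norms induced by the embedding
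$x \mapsto (x, \pi(x)\xi)$ into $B(\ell_2) \oplus^\infty K^r$. In $K^r$,
a column $(\zeta_k)$ has norm
$\sup \{ \Vert \sum \lambda_k \zeta_k \Vert :
\sum |\lambda_k|^2 \leq 1 \}$, and a row has norm
$(\sum \Vert \zeta_k \Vert^2)^{1/2}$. The first formula shows that $X$
has the same column norms as $B(\ell_2)$, so that Corollary
\ref{columns} applies to $X$. Now let $s_1, s_2$ be isometries on
$\ell_2$ with orthogonal ranges, and let $(p_n)$ be nonzero finite rank
projections increasing to $1$. The rows $[\, s_1 p_n \;\; s_2 p_n \,]$
have norm $1$ over $X$, whereas their $w^*$-limit
$[\, s_1 \;\; s_2 \,]$ has norm $\sqrt{2}$. Since the Banach space
predual of $B(\ell_2)$ is unique \cite{S}, it follows from (\ref{dual})
that $X$ is not a dual operator space.

\medskip

Finally, we recover the first two applications made in
\cite[Corollaries 4.2 and 4.3]{BM}.

\begin{corollary}
Suppose that a subspace $E$ of $C(\Omega)$, with $\Omega$ compact, has
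a Banach space predual. If $a \in C(\Omega)$ and $aE \subset E$, then
multiplication by $a$ is $w^*$-continuous on $E$.
\end{corollary}

\begin{proof}
Here (\ref{col}) equals
$\sup \{ \Vert \sum \lambda_k z_k \Vert^2 :
\sum |\lambda_k|^2 \leq 1 \}$, which is lower semicontinuous since the
norm of $E$ is. Apply Corollary \ref{columns}.
\end{proof}

\begin{corollary}
An operator algebra with an operator space predual has a separately
$w^*$-continuous product.
\end{corollary}

\begin{proof}
Theorem \ref{main} covers left multiplications. For right
multiplications, repeat its proof with $bb^*$ in place of $b^*b$, and
with rows in place of columns.
\end{proof}

\end{document}
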